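\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}\def\m{\mathfrak{m}}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{\Large The Ray--Knight representation of conservative\\[3pt]
L\'evy forests and its inversion}

\bigskip

{\narrower

\noindent\textbf{Abstract:} Li, Li and Zhang (2025) expressed the stopped local times of the height process of a spectrally positive L\'evy process as stochastic integrals, and showed that they solve the equation of Dawson and Li (Ann.\ Probab., 2012) for an explicit time-space noise. They assumed a critical or subcritical branching mechanism satisfying Grey's condition. We prove both results for every conservative mechanism of unbounded variation and every starting level. The height process may be discontinuous, and the mechanism may be supercritical, even with infinite mean. In the supercritical case the forest is explored below an arbitrary finite level, and conservativity is necessary. We also prove a converse: the forest below a level is an explicit function of the noise below that level. Hence the spatial filtration of the forest is the filtration of the noise.

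\medskip
\noindent\textbf{Keywords and phrases:} Height process, exploration process, Tanaka formula, Ray--Knight theorem, continuous-state branching process, stochastic flow, spatial filtration.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60G51, 60H20, 60J55, 60J80

}

\section{Introduction}

The law of a \textit{continuous-state branching process} (CB-process) is specified by a \textit{branching mechanism}
\begin{align}\label{psi}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_0^\infty\big(\e^{-\lambda z}-1+\lambda z1_{\{z\le1\}}\big)\pi(\d z),\quad\lambda\ge0,
\end{align}
where $\alpha\in\mathbb R$, $\beta\ge0$ and $\int_0^\infty(1\wedge z^2)\pi(\d z)<\infty$. Started from $x$, the process has Laplace transform $\e^{-xv_t(\lambda)}$ at time $t$, where $v_t(\lambda)\in(0,\infty)$ solves
\begin{align*}
\partial_tv_t(\lambda)=-\psi(v_t(\lambda)),\quad v_0(\lambda)=\lambda>0.
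\end{align*}
By Grey \cite{Gre74}, for any $t>0$ we have $v_t(0+)=0$ if and only if
\begin{align}\label{cons}
\int_{0+}\frac{\d\lambda}{|\psi(\lambda)|}=\infty.
\end{align}
The process then does not explode, and $\psi$ is called \textit{conservative}. This includes the critical and subcritical cases $\psi'(0+)\ge0$.

From a Gaussian white noise $W$ with intensity $\d s\d u$ and an independent Poisson random measure $M$ with intensity $\d s\pi(\d z)\d u$, form the \textit{time-space L\'evy noise}
\begin{align}\label{noise}
\Lambda(\d s,\d u)=-\alpha\d s\d u+\sqrt{2\beta}W(\d s,\d u)+\int_{\{z\le1\}}z\tilde M(\d s,\d z,\d u)+\int_{\{z>1\}}zM(\d s,\d z,\d u),
\end{align}
the tilde indicating compensation. CB-processes with all starting times $r$ and initial values $x$ are coupled by the equation
\begin{align}\label{DL}
Y_{r,a}(x)=x+\int_r^a\int_0^{Y_{r,s-}(x)}\Lambda(\d s,\d u),\quad a\ge r,
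\end{align}
of Bertoin and Le~Gall \cite{BeL06} and Dawson and Li \cite{DaL12}. An integral $\int_r^a$ is always taken over $(r,a]$.

For $\psi'(0+)\ge0$, Le~Gall and Le~Jan \cite{LeL98} and Duquesne and Le~Gall \cite{DLG02} coded the genealogy of the CB-process by the \textit{height process} of a L\'evy process. Their Ray--Knight theorem identifies the law of its local times. Supercritical forests below a fixed level were constructed by Delmas \cite{Del08} for quadratic $\psi$, and by Abraham and Delmas \cite{AbD12} through a change of measure. Pathwise versions of the Ray--Knight theorem are more recent. A\"id\'ekon et al.\ \cite{AHS24} built a white noise from a perturbed reflecting Brownian motion and showed that it drives the local times. Wang \cite{Wan26} did the same for the Bass--Burdzy flow. The work closest to ours is that of Li, Li and Zhang \cite{LLZ25}. They obtained \eqref{DL}, with $r=0$, for the local times of the height process under the assumptions
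\begin{align}\label{old}
\psi'(0+)\ge0\quad\text{and}\quad\int_1^\infty\frac{\d\lambda}{\psi(\lambda)}<\infty,
\end{align}
the second being \textit{Grey's condition}. For $\beta>0$ they used the Tanaka formula of Li, Pardoux and Wakolbinger \cite{LPW22}. For $\beta=0$ they started from the Ray--Knight theorem in law.

The purpose of this paper is to remove both assumptions in \eqref{old} and to invert the representation. Fix a filtration $(\mathscr G_t)$ satisfying the usual hypotheses, a $(\mathscr G_t)$-Brownian motion $B$ and a $(\mathscr G_t)$-Poisson random measure $N$ with intensity $\d s\pi(\d z)$. The L\'evy process
\begin{align*}
\xi_t=-\alpha t+\sqrt{2\beta}B_t+\int_0^t\int_0^1z\tilde N(\d s,\d z)+\int_0^t\int_1^\infty zN(\d s,\d z)
\end{align*}
satisfies $\E[\e^{-\lambda\xi_t}]=\e^{t\psi(\lambda)}$. \textit{Our standing assumption is that $\xi$ has unbounded variation:}
\begin{align}\label{UV}
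\beta>0\quad\text{or}\quad\int_0^1z\pi(\d z)=\infty.
\end{align}
This is strictly weaker than Grey's condition. Without it the height process of \cite{LeL98} takes discrete values and has no occupation density.

For a finite measure $\mu$ on $[0,\infty)$, write $|\mu|$ for its mass, $\<\mu,f\>=\int f\d\mu$, and $H(\mu)$ for the supremum of its support, with $H(0)=0$. Define $k_r\mu$ and, when $H(\mu)<\infty$, the concatenation $[\mu,\nu]$ by
\begin{align*}
k_r\mu([0,h])=\mu([0,h])\wedge(|\mu|-r)^+,\qquad\<[\mu,\nu],f\>=\<\mu,f\>+\<\nu,f(H(\mu)+\cdot)\>.
\end{align*}
Put $I_{s,t}=\inf_{s\le q\le t}\xi_q$ and $I_t=I_{0,t}$. The height process $H^0$ and the \textit{exploration process} $\rho^0$ of \cite{LeL98,DLG02} are given by
\begin{align*}
H^0_t=\lim_{\eps\downarrow0}\frac1\eps\int_0^t1_{\{\xi_s<I_{s,t}+\eps\}}\d s\ \text{ in probability},\qquad\<\rho^0_t,f\>=\int_{[0,t]}f(H^0_s)\d_sI_{s,t}.
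\end{align*}
We use the version $H^0_t=H(\rho^0_t)$. As recalled in Section~2, these definitions need only \eqref{UV}. Let $I^{(s)}$ and $\rho^{(s)}$ be the processes $I$ and $\rho^0$ built from $\xi_{s+\cdot}-\xi_s$.

In the supercritical case $\rho^0$ follows an infinite line of descent and never returns. To prevent this, we fix a \textit{barrier} $b\in(0,\infty]$ and discard the mass above $b$ at integer times. That is, we set $\rho_0=0$ and, for $n=0,1,\dots$,
\begin{align}\label{rho}
\rho_{n+t}=\big[k_{-I^{(n)}_t}\rho_n,\rho^{(n)}_t\big]\quad(0\le t<1),\qquad\rho_{n+1}=\rho_{(n+1)-}\big|_{[0,b]}.
\end{align}
Let $H_t=H(\rho_{t-})$, with $H_0=0$. This process is predictable and is a functional of $\xi$ alone. \textit{When $b=\infty$ we have $\rho=\rho^0$ and $H=H^0$.} The set of levels is $J=[0,b]\cap\mathbb R$.

\smallskip\noindent\textbf{Definition.} A \textit{local time} of $H$ is a jointly measurable family $\{L_t(a):t\ge0,a\in J\}$ of adapted continuous increasing processes, null at $t=0$, such that a.s., for all $t\ge0$ and all Borel $f\ge0$ vanishing outside $J$,
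\begin{align}\label{occ}
\int_0^tf(H_s)\d s=\int_Jf(a)L_t(a)\d a.
\end{align}
Its inverse at level $r$ is $\tau_r(x)=\inf\{t\ge0:L_t(r)>x\}$, where $\inf\emptyset=\infty$.

\smallskip
The first result holds for every $\psi$ satisfying \eqref{UV} and every $b$.

\begin{theorem}\label{thT}
The process $H$ has a local time such that, for each $a\in J$, almost surely
\begin{align}\label{Tanaka}
L_t(a)=L_t(0)+\int_0^t1_{\{H_s\le a\}}\d\xi_s-\rho_t([0,a]),\quad t\ge0.
\end{align}
For $r\le a$ in $J$, almost surely, for all $x\ge0$ with $\tau_r(x)<\infty$,
\begin{align}\label{rep}
L_{\tau_r(x)}(a)=x+\int_0^{\tau_r(x)}1_{\{r<H_s\le a\}}\d\xi_s.
\end{align}
Moreover, $\eps^{-1}\int_0^t1_{\{a<H_s\le a+\eps\}}\d s\to L_t(a)$ in probability as $\eps\downarrow0$, for $0\le a<b$. If $b=\infty$, then $L_t(0)=-I_t$.
\end{theorem}

We call $(\psi,b)$ \textit{admissible} if $\tau_r(x)<\infty$ a.s.\ for each $r\in J$ and $x\ge0$.

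\begin{proposition}\label{prA}
For $b<\infty$, the pair $(\psi,b)$ is admissible if and only if $\psi$ is conservative. The pair $(\psi,\infty)$ is admissible if and only if $\psi'(0+)\ge0$.
\end{proposition}

We use the following predictable version of $L_s(H_s)$:
\begin{align*}
U_s=\liminf_{n\to\infty}n\int_0^s1_{\{H_s<H_q\le H_s+1/n\}}\d q.
\end{align*}
Functions are extended by zero outside their domains.

\begin{proposition}\label{prN}
Let $(\psi,b)$ be admissible. For square integrable $f$ on $(0,b)\times(0,\infty)$ and Borel $g\ge0$ on $(0,b)\times(0,\infty)^2$, set
\begin{align}\label{WM}
W(f)=\int_0^\infty f(H_s,U_s)\d B_s,\qquad M(g)=\int_0^\infty\int_0^\infty g(H_s,z,U_s)N(\d s,\d z).
\end{align}
Then $W$ is a Gaussian white noise with intensity $\d s\d u$, and $M$ is an independent Poisson random measure with intensity $\d s\pi(\d z)\d u$.
\end{proposition}

\begin{theorem}\label{thRK}
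Let $(\psi,b)$ be admissible and define $\Lambda$ by \eqref{noise} and \eqref{WM}. For every $r\in J$ and $x\ge0$, the process
\begin{align*}
X_{r,a}(x):=L_{\tau_r(x)}(a),\quad a\in J,\ a\ge r,
\end{align*}
is a modification of the pathwise unique c\`adl\`ag strong solution of \eqref{DL}.
\end{theorem}

To state the converse, put $\eta_a(t)=\int_0^t1_{\{H_s\le a\}}\d s$ and $\gamma_a(t)=\inf\{s:\eta_a(s)>t\}$ for $0<a\le b$. The process $(\rho_{\gamma_a(t)}:t\ge0)$ codes the forest below level $a$. Let $\mathscr F_a$ be the $\sigma$-algebra it generates, and let $\mathscr N_a$ be the one generated by $\Lambda$ on $(0,a)\times(0,\infty)$. Both are completed by the null sets. Lebesgue measure is denoted by $\m$.

\begin{theorem}\label{thI}
Let $(\psi,b)$ be admissible. Then $\mathscr F_a=\mathscr N_a$ for all $0<a\le b$. In particular, when $b=\infty$, the L\'evy process $\xi$ is a measurable function of $\Lambda$. The forest is recovered by the following two formulae. For $0\le r<a\le b$ and $x\ge0$, almost surely
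\begin{align}\label{area}
\eta_a(\tau_r(x))=\int_0^r\m\{y\ge0:X_{c,r}(y)\le x\}\d c+\int_r^aX_{r,c}(x)\d c.
\end{align}
For $r<c$ in $J$ and any finite stopping time $T$,
\begin{align}\label{inv}
\rho_T((r,c])=\lim\sum_{k=1}^n\Big[X_{a_{k-1},a_k}\big(L_T(a_{k-1})\big)-L_T(a_k)\Big]
\end{align}
in probability, as the mesh of the deterministic partition $r=a_0<\dots<a_n=c$ tends to zero.
\end{theorem}

Under \eqref{old}, the choice $b=\infty$, $r=0$ in \eqref{rep} and Theorem~\ref{thRK} gives Theorems~1.1 and~1.3 of \cite{LLZ25}. Indeed, $\tau_0(x)$ is then a.s.\ the hitting time of $-x$ by $\xi$, and the approximation in Theorem~\ref{thT} identifies $L$ with the local time of \cite[Proposition~1.3.3]{DLG02}. In that setting \cite{LLZ25} also proved $\mathscr N_a\subset\mathscr F_a$. The reverse inclusion gives a martingale representation theorem for the spatial filtration (Corollary~\ref{cor}).

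Several ideas come from earlier work. The definition \eqref{WM} is that of \cite{AHS24} for $W$ and of \cite{LLZ25} for $M$. When $\psi'(0+)\ge0$ and $b=\infty$, formula \eqref{Tanaka} is a pathwise form of the fact that the mass above a level is a time-changed reflected L\'evy process \cite[Section~1.3]{DLG02}; if also $\beta>0$, it is the formula of \cite{LPW22}. Exponential martingales of the exploration process, related to those of Section~3, were studied in \cite{AbD07}. Recovering time as an area bounded by flow lines, as in \eqref{area}, goes back to T\'oth and Werner \cite{ToW98}; for Brownian local time flows see \cite[Section~2]{AHS23}. The main additional ingredients here are the barrier \eqref{rho}, the recovery of the noise from the flow by Riemann sums, and formula \eqref{inv}. The Ray--Knight theorem in law is not used in the proofs.

\smallskip\noindent\textbf{Example.} Neveu's mechanism $\psi(\lambda)=\lambda\log\lambda$, for which $\pi(\d z)=z^{-2}\d z$, violates both conditions in \eqref{old} and has infinite mean. It satisfies \eqref{cons} and \eqref{UV}, so the results apply for every finite $b$. The local times then form the flow of stable subordinators used in \cite{BeL00} to describe the Bolthausen--Sznitman coalescent. The critical mechanism $(1+\lambda)\log(1+\lambda)-\lambda$ also violates Grey's condition, and for it we may take $b=\infty$.

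\smallskip
Section~2 collects the tools. Theorem~\ref{thT} and Proposition~\ref{prA} are proved in Section~3, and Proposition~\ref{prN} in Section~4. Sections~5 and~6 contain the proofs of Theorems~\ref{thRK} and~\ref{thI}.

\section{Preliminaries}

Suppose first that $\kappa:=\psi'(0+)\ge0$. We quote the following facts from \cite[Sections~1.1--1.2]{DLG02}; see in particular Lemma~1.2.2 and Propositions~1.2.3 and~1.2.5 there, with their proofs. They require \eqref{UV} but not Grey's condition.
\begin{itemize}
\item[(E1)] The process $\rho^0$ is adapted to the completed filtration of $\xi$ and is c\`adl\`ag in total variation. Almost surely, for all $t$, we have $|\rho^0_t|=\xi_t-I_t$, $\rho^0_t(\{0\})=0$ and $\rho^0_t=\rho^0_{t-}+\Delta\xi_t\delta_{H^0_t}$, and $\rho^0_t$ has support $[0,H^0_t]$ if it is nonzero. Consequently $H(\rho^0_{t-})=H^0_t$.
\item[(E2)] For each $s\ge0$, almost surely $H^0_s<\infty$ and $\rho^0_{s+t}=[k_{-I^{(s)}_t}\rho^0_s,\rho^{(s)}_t]$ for all $t\ge0$.
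\item[(E3)] The zero set of $\xi-I$ is Lebesgue null, and $H^0_t$ depends only on the excursion of $\xi-I$ straddling $t$. If $\mathbf n$ is the excursion measure for the local time $-I$ and $\zeta$ is the duration, then $\mathbf n(\int_0^\zeta f(H^0_s)\d s)=\int_0^\infty\e^{-\kappa h}f(h)\d h$ for Borel $f\ge0$.
\end{itemize}

For general $\psi$, condition \eqref{UV} gives $\psi(\lambda)/\lambda\to\infty$, so $\psi'(\theta)>0$ for some $\theta>0$. Under the equivalent measure with density $\e^{-\theta\xi_t-t\psi(\theta)}$ on $\mathscr G_t$, the process $(\xi_s:s\le t)$ has the subcritical exponent $\psi(\theta+\cdot)-\psi(\theta)$. An equivalent change of measure preserves null sets, limits in probability and stochastic integrals. Thus $\rho^0$ is well defined and satisfies (E1) and (E2) in general.

Let $\mu$ be a $\mathscr G_0$-measurable finite measure with compact support and $\mu(\{0\})=0$. Put
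\begin{align*}
\rho^\mu_t=[k_{-I_t}\mu,\rho^0_t],\qquad H^\mu_t=H(\rho^\mu_t),\qquad\ell^\mu_t=(-I_t-|\mu|)^+.
\end{align*}

\begin{lemma}\label{lemu}
The process $\rho^\mu$ is c\`adl\`ag in total variation and has no atom at zero. Almost surely, for all $t$,
\begin{align}\label{mu1}
|\rho^\mu_t|=|\mu|+\xi_t+\ell^\mu_t,\qquad H(\rho^\mu_{t-})=H^\mu_t,\qquad\rho^\mu_t=\rho^\mu_{t-}+\Delta\xi_t\delta_{H^\mu_t}.
\end{align}
For each $s\ge0$, almost surely $H^\mu_s<\infty$ and
\begin{align}\label{mu2}
\rho^\mu_{s+t}=\big[k_{-I^{(s)}_t}\rho^\mu_s,\rho^{(s)}_t\big],\quad t\ge0.
\end{align}
\end{lemma}

\begin{proof}
The path $t\mapsto k_{-I_t}\mu$ is continuous in total variation. If $\rho^0_t\ne0$, then $\rho^0_{t-}\ne0$ by (E1), so $I$ is constant near $t$. If $\rho^0_t=0$, then $|\rho^0_s|\to0$ as $s\to t$, so $\rho^\mu$ is continuous at $t$. In both cases the path properties follow from (E1). Formula \eqref{mu2} follows from (E2), the associativity of concatenation, and the identities $k_r[\mu,\nu]=[k_{(r-|\nu|)^+}\mu,k_r\nu]$ and $-I_{s+t}=-I_s+(-I^{(s)}_t-|\rho^0_s|)^+$.
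\end{proof}

By \eqref{rho}, on each interval $[n,n+1)$ the process $\rho$ is of this form, with $\mu=\rho_n$ and the shifted L\'evy process. In particular $H_t=H(\rho_t)$ when $t$ is not an integer.

\begin{lemma}\label{lesmall}
For a predictable process $\phi$ let $m(\phi)=\m\{s:\phi_s\ne0\}$. There is a constant $C$ such that, if $|\phi|\le\delta$ and $m(\phi)\le\eps$, then
\begin{align}\label{small}
\E\Big[1\wedge\Big|\int_0^\infty\phi_s\d\xi_s\Big|\Big]\le C\delta(\eps+\sqrt\eps)+\eps\int_1^\infty(1\wedge\delta z)\pi(\d z).
\end{align}
If $|\phi^n|\le1$ and the a.s.\ finite variables $m(\phi^n)$ tend to zero in probability, then so does $\int_0^\infty\phi^n_s\d\xi_s$. The same holds for integrals of predictable functions $\phi(s,u)$ against $\Lambda$, with area in place of length.
\end{lemma}

\begin{proof}
The drift contributes at most $|\alpha|\delta\eps$. The Brownian and compensated parts have second moment at most $\delta^2\eps(2\beta+\int_0^1z^2\pi(\d z))$. For the jumps larger than one, use the subadditivity of $1\wedge|\cdot|$ and the compensation formula. For the second assertion, stop $\phi^n$ when it has been nonzero for a total time $\eps$, apply \eqref{small}, and let $n\to\infty$ and then $\eps\to0$. The proof for $\Lambda$ is identical.
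\end{proof}

Following \cite{BeL00}, we call a family $\{Z_{r,a}(x):r\le a\text{ in }J,\ x\ge0\}$ a \textit{$\psi$-flow} if:
\begin{itemize}
\item[(F1)] $x\mapsto Z_{r,a}(x)$ is a subordinator with Laplace exponent $v_{a-r}$;
\item[(F2)] $Z_{a_0,a_1},\dots,Z_{a_{n-1},a_n}$ are independent whenever $a_0<\dots<a_n$;
\item[(F3)] $Z_{a,c}(Z_{r,a}(x))=Z_{r,c}(x)$ a.s.\ for each $r\le a\le c$ and $x\ge0$.
\end{itemize}
These properties determine the finite-dimensional distributions of $Z$. For $u>0$ and a partition $\mathcal P=\{r=a_0<\dots<a_n=c\}$ in $J$, with mesh $|\mathcal P|$, write
\begin{align*}
\Sigma_{\mathcal P}(Z,u)=\sum_{k=1}^n\big[Z_{a_{k-1},a_k}(u)-u\big],\qquad D_{\mathcal P}(Z,u)=\sum_{k=1}^n\int_{a_{k-1}}^{a_k}|Z_{a_{k-1},a}(u)-u|\d a.
\end{align*}

Suppose $\int(z\wedge z^2)\pi(\d z)<\infty$. By \cite[Theorems~3.1--3.3]{DaL12}, equation \eqref{DL} has a pathwise unique strong solution. It is a CB-process with mechanism $\psi$, and as a function of $x$ it is increasing with stationary independent increments. This gives (F1). Property (F2) holds because $Y_{r,a}$ is a function of the noise on $(r,a]\times(0,\infty)$, and (F3) follows from pathwise uniqueness. Such equations have also been solved without the moment condition; see \cite{PaP18}. We include the short truncation argument, which gives the approximation needed in Section~5.

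\begin{lemma}\label{leY}
Let $\psi$ be conservative. Then \eqref{DL} has a pathwise unique strong solution, and the solutions form a $\psi$-flow $Y$. As $|\mathcal P|\to0$, in probability,
\begin{align}\label{Yapprox}
D_{\mathcal P}(Y,u)\to0,\qquad\Sigma_{\mathcal P}(Y,u)\to\Lambda((r,c]\times(0,u]).
\end{align}
\end{lemma}

\begin{proof}
For $K\ge1$ let $Y^K$ be the flow obtained after deleting the atoms of $M$ with $z>K$. Its mechanism $\psi_K$ satisfies $\psi\le\psi_K\le\psi+q_K$, where $q_K=\pi(K,\infty)$. Let $\zeta_K(r,x)$ be the first $s>r$ at which $M$ has an atom $(s,z,y)$ with $z>K$ and $y\le Y^K_{r,s-}(x)$. By pathwise uniqueness for the truncated equation, any solution of \eqref{DL} agrees with $Y^K_{r,\cdot}(x)$ before $\zeta_K(r,x)$. So does $Y^{K'}_{r,\cdot}(x)$ for $K'>K$.

The deleted atoms are independent of $Y^K$. The formula for the Laplace transform of an integrated CB-process (see \cite{Li20}) therefore gives
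\begin{align*}
\P\{\zeta_K(r,x)>a\}=\E\exp\Big\{-q_K\int_r^aY^K_{r,s}(x)\d s\Big\}=\e^{-xw_K(a-r)},
\end{align*}
where $w_K(0)=0$ and $w_K'=q_K-\psi_K(w_K)\le q_K+|\psi(w_K)|$. If $q_K=0$, then $w_K=0$. Otherwise $\int_0^{w_K(t)}(q_K+|\psi(y)|)^{-1}\d y\le t$. Hence $w_K(t)\to0$ as $K\to\infty$, by \eqref{cons}.

On a bounded interval, $Y^K_{r,\cdot}(x)$ is thus independent of $K$ for large $K$, and its limit is the unique solution. By monotonicity, $Y_{r,a}=Y^K_{r,a}$ on $[0,x)$ when $\zeta_K(r,x)>a$. Since $\psi_K\to\psi$ uniformly, (F1)--(F3) pass to the limit.

The quantity $\E|Y^K_{s,s+h}(u)-u|$ does not depend on $s$ and tends to zero with $h$. So $\E D_{\mathcal P}(Y^K,u)\to0$ for fixed $K$. By the compensation formula,
\begin{align*}
\P\{D_{\mathcal P}(Y,u)\ne D_{\mathcal P}(Y^K,u)\}\le\sum_{k=1}^n\P\{\zeta_K(a_{k-1},u)\le a_k\}\le q_K\big[u(c-r)+\E D_{\mathcal P}(Y^K,u)\big].
\end{align*}
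Letting $|\mathcal P|\to0$ and then $K\to\infty$ proves the first limit. By \eqref{DL}, the difference $\Sigma_{\mathcal P}(Y,u)-\Lambda((r,c]\times(0,u])$ is the $\Lambda$-integral of a predictable $\{-1,0,1\}$-valued function, which is nonzero on a set of area $D_{\mathcal P}(Y,u)$. Lemma~\ref{lesmall} gives the second limit.
\end{proof}

\section{The local time process}

We begin with the process $\rho^\mu$ of Lemma~\ref{lemu}. In the next two lemmas we omit the superscript $\mu$ and \textit{define}, for $a\ge0$,
\begin{align}\label{Ldef}
L_t(a)=\ell_t+\mu([0,a])+\int_0^t1_{\{H_s\le a\}}\d\xi_s-\rho_t([0,a]).
\end{align}
We take a jointly measurable version, to which the stochastic Fubini theorem applies \cite[Theorems~IV.63 and~IV.64]{Pro04}.

\begin{lemma}\label{leinc}
For each $a\ge0$, almost surely $L_\cdot(a)$ is continuous and increasing, and it is constant on a right neighbourhood of every $t$ with $\rho_t((a,\infty))>0$.
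\end{lemma}

\begin{proof}
Let $R_t=\rho_t((a,\infty))$. By Lemma~\ref{lemu}, $R$ is c\`adl\`ag, $\{R_{t-}>0\}=\{H_t>a\}$, and
\begin{align*}
L_t(a)=R_t-R_0-\int_0^t1_{\{R_{q-}>0\}}\d\xi_q.
\end{align*}
Since $\Delta R_t=1_{\{H_t>a\}}\Delta\xi_t$, this process is continuous.

By \eqref{mu2}, for fixed $s<t$ we have a.s.
\begin{align}\label{par}
R_t-R_s=\xi_t-\xi_s\quad\text{on }\{\xi_s-I_{s,t}<R_s\}.
\end{align}
Indeed, on this event the removed mass $\xi_s-I_{s,t}$ and the added mass $\xi_t-I_{s,t}$ both lie above $a$.

Let $\varphi$ be a convex $C^1$ function with $\varphi=0$ on $[0,\eps]$ and $\varphi'=1$ on $[2\eps,\infty)$. Take partitions $(t_j)$ of $[s,t]$ with mesh tending to zero. As $\xi$ has no negative jumps, eventually $\xi_{t_j}-I_{t_j,t_{j+1}}<\eps$ for all $j$. Convexity and \eqref{par} then give
\begin{align*}
\varphi(R_t)-\varphi(R_s)\ge\sum_j\varphi'(R_{t_j})(R_{t_{j+1}}-R_{t_j})=\sum_j\varphi'(R_{t_j})(\xi_{t_{j+1}}-\xi_{t_j}),
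\end{align*}
with equality on $\{\inf_{[s,t]}R>2\eps\}$. The last sum converges in probability to $\int_s^t\varphi'(R_{q-})\d\xi_q$. Now let $\eps\to0$ and use dominated convergence for stochastic integrals. We get $L_t(a)\ge L_s(a)$ a.s., with equality on $\{\inf_{[s,t]}R>0\}$. Applying this to all rational $s<t$ proves the lemma.
\end{proof}

Replacing the exceptional paths by zero, we may assume that all paths $L_\cdot(a)$ are continuous and increasing.

\begin{lemma}\label{leocc}
Almost surely, $\int_0^tf(H_s)\d s=\int_0^\infty f(a)L_t(a)\d a$ for all $t\ge0$ and all Borel $f\ge0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
On a bounded time interval the assertion depends only on the equivalence class of the law of $(\mu,\xi)$. We may therefore assume that $\kappa=\psi'(0+)>0$ and, by localization on $\mathscr G_0$, that $|\mu|$ is bounded. Let $G$ be a $C^1$ function on $[0,\infty)$ with compact support, and put $f=\kappa G-G'$. Then $G(h)=\int_0^\infty\e^{-\kappa q}f(h+q)\d q$.

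For $y>0$ let $\sigma$ be the hitting time of $-|\mu|-y$ by $\xi$. It is integrable since $\kappa>0$. During an excursion of $\xi-I$ with $-I=r$ we have $H=H(k_r\mu)+H^0$. Also, $r\mapsto H(k_r\mu)$ maps Lebesgue measure on $(0,|\mu|)$ to $\mu$. Hence (E3) gives
\begin{align*}
\E\Big[\int_0^\sigma f(H_s)\d s\Big|\mathscr G_0\Big]=\int_0^{|\mu|+y}G(H(k_r\mu))\d r=\<\mu,G\>+yG(0).
\end{align*}
On $\{t<\sigma\}$, the time $\sigma-t$ is the hitting time of $-|\rho_t|-(y-\ell_t)$ by $\xi_{t+\cdot}-\xi_t$. By \eqref{mu2}, the same computation yields
\begin{align*}
\E\Big[\int_0^\sigma f(H_s)\d s\Big|\mathscr G_t\Big]=\int_0^{t\wedge\sigma}f(H_s)\d s+\<\rho_{t\wedge\sigma},G\>+(y-\ell_{t\wedge\sigma})G(0).
\end{align*}
Since $\sigma\to\infty$ as $y\to\infty$, the process
\begin{align*}
V_t=\<\rho_t,G\>-\<\mu,G\>-G(0)\ell_t+\int_0^tf(H_s)\d s
\end{align*}
is a local martingale. Multiply \eqref{Ldef} by $G'(a)$ and integrate, using $G(h)=-\int_h^\infty G'(a)\d a$. The result is
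\begin{align*}
\int_0^\infty G'(a)L_t(a)\d a-\int_0^tG'(H_s)\d s=V_t-\int_0^tG(H_s)\d(\xi_s+\kappa s).
\end{align*}
The right side is a local martingale. By \eqref{Ldef} we have $\E L_t(a)\le\E[\ell_t+|\mu|]$, so $L_t(\cdot)$ is locally integrable. Lemma~\ref{leinc} then shows that the left side is continuous and of finite variation. Hence it vanishes. As $G'$ is an arbitrary continuous function with compact support, a countable determining family of such functions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thT}]
If $b=\infty$, apply the two lemmas with $\mu=0$. If $b<\infty$, apply them on each interval $[n,n+1)$ with $\mu=\rho_n$, and add up the increments \eqref{Ldef}. For $a\in J$ we have $\rho_n([0,a])=\rho_{n-}([0,a])$, so the terms at integer times cancel. The resulting family satisfies \eqref{occ}.

In particular $\{s:H_s=0\}$ is Lebesgue null. Since $\rho$ has no atom at zero, \eqref{Ldef} with $a=0$ shows that $L_t(0)$ is the sum of the terms $\ell$. This proves \eqref{Tanaka}. It also gives $L_t(0)=-I_t$ when $b=\infty$, and in general
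\begin{align}\label{L0}
L_{n+1}(0)-L_n(0)=\big(-I^{(n)}_1-|\rho_n|\big)^+.
\end{align}
Subtracting two instances of \eqref{Tanaka}, we get
\begin{align}\label{strip}
\rho_t((r,a])=L_t(r)-L_t(a)+\int_0^t1_{\{r<H_s\le a\}}\d\xi_s.
\end{align}
If $\tau_r(x)<\infty$, then $L_\cdot(r)$ is constant on no right neighbourhood of $\tau_r(x)$. By Lemma~\ref{leinc},
\begin{align}\label{attau}
L_{\tau_r(x)}(r)=x,\qquad\rho_{\tau_r(x)}((r,\infty))=0,
\end{align}
and \eqref{rep} follows. Finally, for $a+\eps<b$ put $g_\eps(h)=\eps^{-1}\int_a^{a+\eps}1_{\{h\le c\}}\d c$. By \eqref{occ} and \eqref{Tanaka},
\begin{align*}
\frac1\eps\int_0^t1_{\{a<H_s\le a+\eps\}}\d s=L_t(0)+\int_0^tg_\eps(H_s)\d\xi_s-\<\rho_t,g_\eps\>.
\end{align*}
Since $g_\eps\to1_{[0,a]}$ boundedly, the right side tends to $L_t(a)$ in probability.
\end{proof}

\begin{corollary}\label{coIto}
Let $r<c$ be in $J$ and let $G\in C^1[r,c]$. Almost surely, for all $t\ge0$,
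\begin{align}\label{Ito}
\int_r^cG\d\rho_t=G(r)L_t(r)-G(c)L_t(c)+\int_0^t1_{\{r<H_s\le c\}}\big[G(H_s)\d\xi_s+G'(H_s)\d s\big].
\end{align}
\end{corollary}

\begin{proof}
Write $G1_{(r,c]}=G(c)1_{(r,c]}-\int_r^cG'(a)1_{(r,a]}\d a$. Then use \eqref{strip}, the stochastic Fubini theorem and \eqref{occ}.
\end{proof}

For bounded predictable $\phi\ge0$, It\^o's formula shows that
\begin{align*}
\mathcal E_t(\phi)=\exp\Big\{-\int_0^t\phi_s\d\xi_s-\int_0^t\psi(\phi_s)\d s\Big\}
\end{align*}
is a local martingale. Since $\psi(0)=0$, we have $\mathcal E(\phi+\phi')=\mathcal E(\phi)\mathcal E(\phi')$ whenever $\phi\phi'=0$. Let $S\le T$ be stopping times with $S<\infty$ and $\rho_S((r,c])=0$. For $\lambda>0$ take
\begin{align}\label{phi}
\phi_s=1_{\{S<s\le T,\ r<H_s\le c\}}v_{c-H_s}(\lambda).
\end{align}
The function $G(h)=v_{c-h}(\lambda)$ satisfies $G'=\psi(G)$. So \eqref{Ito} gives, for finite $t\in[S,T]$,
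\begin{align}\label{exp}
\mathcal E_t(\phi)=\exp\Big\{v_{c-r}(\lambda)[L_t(r)-L_S(r)]-\lambda[L_t(c)-L_S(c)]-\int_r^cv_{c-h}(\lambda)\rho_t(\d h)\Big\}.
\end{align}
In particular, $\mathcal E(\phi)$ is a bounded martingale if $L_T(r)-L_S(r)$ is bounded.

\begin{proof}[Proof of Proposition~\ref{prA}]
Let $b<\infty$ and use \eqref{exp} with $r=0$, $c=b$, $S=0$ and $T=\tau_0(x)$. The variables $-I^{(n)}_1$ are independent and identically distributed. They are unbounded because $\psi(\lambda)/\lambda\to\infty$. On $\{T=\infty\}$, formula \eqref{L0} gives $|\rho_n|\ge-I^{(n)}_1-x$ for every $n$, so $\limsup_n|\rho_n|=\infty$ a.s.\ on this event. Now $\rho_n$ is carried by $(0,b]$ and $\min_{h\le b}v_h(\lambda)>0$. Hence the limit of the bounded martingale $\mathcal E(\phi)$ is zero on $\{T=\infty\}$. By \eqref{attau},
\begin{align*}
\E\big[\e^{-\lambda L_T(b)};T<\infty\big]=\e^{-xv_b(\lambda)}.
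\end{align*}
Letting $\lambda\to0$, we obtain $\P\{\tau_0(x)<\infty\}=\e^{-xv_b(0+)}$. This equals one for all $x$ exactly when \eqref{cons} holds. If $b=\infty$, all the $\tau_0(x)$ are finite exactly when $I_t\to-\infty$, that is, when $\psi'(0+)\ge0$.

Suppose that all the $\tau_0(x)$ are finite, and let $0<c\in J$. Then \eqref{exp} gives
\begin{align*}
\E[\e^{-L_\infty(c)}]\le\E[\e^{-L_{\tau_0(x)}(c)}]=\e^{-xv_c(1)}\to0,\quad x\to\infty.
\end{align*}
Thus $L_\infty(c)=\infty$ a.s., and the pair is admissible.
\end{proof}

\section{The time-space noises}

From now on $(\psi,b)$ is admissible. Let $\Gamma$ be the set of levels $a\in(0,b)$ such that almost surely
\begin{align}\label{good}
L_t(a)=\lim_{n\to\infty}n\int_0^t1_{\{a<H_s\le a+1/n\}}\d s\quad\text{for all }t\ge0.
\end{align}
For rational $t$, the convergence holds a.s.\ at almost every $a$, by \eqref{occ} and Lebesgue's differentiation theorem. It extends to all $t$ by monotonicity and continuity. By Fubini's theorem, $\Gamma$ has full measure in $(0,b)$.

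A monotone class argument extends \eqref{occ} to functions of $(s,H_s)$. Combining this with \eqref{good}, we have a.s., for all Borel $F\ge0$,
\begin{align}\label{occ2}
\int_0^\infty1_{\{0<H_s<b\}}F(s,H_s,U_s)\d s=\int_0^b\d a\int_0^\infty F(s,a,L_s(a))\d_sL_s(a).
\end{align}
For almost every $a$, the path $L_\cdot(a)$ increases continuously from zero to infinity. So for Borel $f\ge0$ on $(0,b)\times(0,\infty)$,
\begin{align}\label{push}
\int_0^\infty f(H_s,U_s)\d s=\int_0^b\d a\int_0^\infty f(a,u)\d u.
\end{align}

\begin{proof}[Proof of Proposition~\ref{prN}]
Given \eqref{push}, the argument is that of \cite{AHS24,LLZ25}. Suppose that $g$ vanishes outside a set of finite intensity. Let $W_t(f)$ and $M_t(g)$ be the integrals in \eqref{WM} taken over $(0,t]$, and set
\begin{align*}
A_t=\int_0^t\Big[\frac12f(H_s,U_s)^2+\int_0^\infty\big(1-\e^{-g(H_s,z,U_s)}\big)\pi(\d z)\Big]\d s.
\end{align*}
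By \eqref{push}, $A_\infty$ is the finite constant $\frac12\int f^2\d a\d u+\int(1-\e^{-g})\d a\pi(\d z)\d u$. By It\^o's formula, $\exp\{\mathrm iW_t(f)-M_t(g)+A_t\}$ is a local martingale, and it is bounded. Hence $\E\exp\{\mathrm iW(f)-M(g)\}=\e^{-A_\infty}$, which identifies the joint law of $W$ and $M$.
\end{proof}

For every bounded Borel set $A\subset(0,b)\times(0,\infty)$ we have
\begin{align}\label{LamA}
\Lambda(A)=\int_0^\infty1_A(H_s,U_s)\d\xi_s.
\end{align}
Indeed, \eqref{WM} and \eqref{push} match the drifts, the Gaussian parts, the jumps larger than $\eps$ and their compensators. The small jumps are matched by taking $L^2$-limits as $\eps\to0$.

Applying the L\'evy--It\^o decomposition to $c\mapsto\Lambda((0,c]\times(0,u])$ for each $u$, we see that $\mathscr N_a$ is also generated by the restrictions of $\sqrt\beta W$ and $M$ to levels in $(0,a)$. By continuity in probability, it is generated as well by the variables $\Lambda((r,c]\times(0,u])$ with $u$ rational and $r,c$ in any dense subset of $(0,a)$.

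\section{The Ray--Knight theorem}

Let $Y$ be the solution flow of \eqref{DL} for the noise just constructed. We shall show that $X$ and $Y$ have the same law, and that $\Lambda$ is obtained from each of them by the same limit. This forces $X=Y$.

\begin{lemma}\label{leflow}
The family $X_{r,a}(x)=L_{\tau_r(x)}(a)$ is a $\psi$-flow.
\end{lemma}

\begin{proof}
The paths $x\mapsto X_{r,a}(x)$ are increasing and right-continuous. Suppose that $S\le T$ are finite stopping times with $\rho_S((a,c])=\rho_T((a,c])=0$ and $L_S(a)=L_T(a)$. By \eqref{exp}, $\E\exp\{-\lambda[L_T(c)-L_S(c)]\}=1$, so $L_T(c)=L_S(c)$ a.s. In view of \eqref{attau}, the choice $S=0$, $T=\tau_a(0)$ gives $X_{a,c}(0)=0$. The choice
\begin{align*}
S=\tau_r(x),\qquad T=\tau_a(L_S(a))=\inf\{t\ge S:L_t(a)>L_S(a)\}
\end{align*}
gives (F3).

Take $a_0<\dots<a_n$ in $J$, $0=x_0<\dots<x_p$ and $\lambda_{jk}>0$. Let $\phi^{jk}$ be given by \eqref{phi} with levels $(a_{k-1},a_k]$, parameter $\lambda_{jk}$, $S=\tau_{a_{k-1}}(x_{j-1})$ and $T=\tau_{a_{k-1}}(x_j)$. No two of these processes are nonzero at the same time. Hence $\prod_{j,k}\mathcal E(\phi^{jk})=\mathcal E(\sum_{j,k}\phi^{jk})$ is a bounded martingale. Its terminal value is given by \eqref{exp} and \eqref{attau}, and so
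\begin{align*}
&\E\exp\Big\{-\sum_{j,k}\lambda_{jk}\big[X_{a_{k-1},a_k}(x_j)-X_{a_{k-1},a_k}(x_{j-1})\big]\Big\}\\
&\qquad=\exp\Big\{-\sum_{j,k}(x_j-x_{j-1})v_{a_k-a_{k-1}}(\lambda_{jk})\Big\}.
\end{align*}
This proves (F1) and (F2).
\end{proof}

\begin{lemma}\label{leX}
For $r<c$ in $J$ and $u>0$, we have $\Sigma_{\mathcal P}(X,u)\to\Lambda((r,c]\times(0,u])$ in probability as $|\mathcal P|\to0$.
\end{lemma}

\begin{proof}
Write $T_k=\tau_{a_{k-1}}(u)$. By \eqref{rep} and \eqref{LamA}, the difference of the two sides is $\int_0^\infty\phi_s\d\xi_s$, where
\begin{align*}
\phi_s=\sum_{k=1}^n1_{\{a_{k-1}<H_s\le a_k\}}\big(1_{\{s\le T_k\}}-1_{\{0<U_s\le u\}}\big).
\end{align*}
For $\d_sL_s(a)$-almost every $s$, the conditions $s\le T_k$ and $L_s(a)\le L_{T_k}(a)$ are equivalent. Thus \eqref{occ2} gives
\begin{align*}
m(\phi)=\sum_{k=1}^n\int_{a_{k-1}}^{a_k}|L_{T_k}(a)-u|\d a=D_{\mathcal P}(X,u).
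\end{align*}
The law of the integral of a nonnegative measurable process is determined by its finite-dimensional distributions, as one sees by truncating and computing moments. By Lemmas~\ref{leY} and~\ref{leflow}, $D_{\mathcal P}(X,u)$ therefore has the law of $D_{\mathcal P}(Y,u)$, and tends to zero in probability. Lemma~\ref{lesmall} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thRK}]
Let $\Lambda^*$ be the countable family of the variables $\Lambda((c,c']\times(0,u])$, with $c<c'$ in $J$ and $u>0$ all rational. Each sum $\Sigma_{\mathcal P}(Z,u)$ involves finitely many values of $Z$, and $X$ and $Y$ have the same finite-dimensional distributions. Passing to the limit by \eqref{Yapprox} and Lemma~\ref{leX}, we find that $(X_{r,a}(x),\Lambda^*)$ and $(Y_{r,a}(x),\Lambda^*)$ have the same law.

Since $Y$ is a strong solution and $\Lambda^*$ generates $\mathscr N_b$, there is a measurable $\Phi$ with $Y_{r,a}(x)=\Phi(\Lambda^*)$ a.s. The equality in law then gives $X_{r,a}(x)=\Phi(\Lambda^*)=Y_{r,a}(x)$ a.s.
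\end{proof}

\section{The spatial $\sigma$-algebras}

We first prove the two inversion formulae, and then deduce the equality of the $\sigma$-algebras.

\begin{proof}[Proof of Theorem~\ref{thI}]
\textit{Step 1: formula \eqref{area}.} We have $L_t(c)=\m\{y\ge0:\tau_c(y)\le t\}$. Also, $t\le\tau_r(x)$ if and only if $L_t(r)\le x$. For $c<r$ it follows that
\begin{align}\label{dual}
L_{\tau_r(x)}(c)=\m\{y\ge0:X_{c,r}(y)\le x\}.
\end{align}
Since $\eta_a(t)=\int_0^aL_t(c)\d c$, we obtain \eqref{area}.

\textit{Step 2: formula \eqref{inv}.} Let $\delta$ be the mesh. Define the finite stopping times $S_k=\tau_{a_{k-1}}(L_T(a_{k-1}))\ge T$ and the disjoint predictable sets
\begin{align*}
A_k=\{s:T<s\le S_k,\ a_{k-1}<H_s\le a_k\},\qquad A=A_1\cup\dots\cup A_n.
\end{align*}
The process $L_\cdot(a_{k-1})$ is constant on $[T,S_k]$, and $\rho_{S_k}((a_{k-1},a_k])=0$ by \eqref{attau}. Comparing \eqref{strip} at the times $T$ and $S_k$, we get
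\begin{align*}
X_{a_{k-1},a_k}\big(L_T(a_{k-1})\big)-L_T(a_k)=\rho_T((a_{k-1},a_k])+\int_0^\infty1_{A_k}(s)\d\xi_s.
\end{align*}
By Lemma~\ref{lesmall}, it remains to show that $\m(A)\to0$ in probability as $\delta\to0$.

Apply \eqref{Ito} on $(a_{k-1},a_k]$ with $G(h)=a_k-h$, between the times $t\wedge T$ and $t\wedge S_k$. Both local time terms vanish, the upper one because $G(a_k)=0$. Summing over $k$ gives
\begin{align*}
\m(A\cap[0,t])\le\delta|\rho_T|+\int_0^tg_s\d\xi_s,\qquad g_s:=\sum_{k=1}^n(a_k-H_s)1_{A_k}(s)\in[0,\delta].
\end{align*}
Fix $\eps>0$ and let $\sigma=\inf\{t:\m(A\cap[0,t])\ge\eps\}$. Then
\begin{align*}
\P\{\m(A)>\eps\}\le\P\Big\{\delta|\rho_T|+\int_0^\sigma g_s\d\xi_s\ge\eps\Big\}.
\end{align*}
The integrand $g1_{[0,\sigma]}$ is bounded by $\delta$ and is nonzero for a total time at most $\eps$. By \eqref{small}, the right side tends to zero with $\delta$. This proves \eqref{inv}.

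\textit{Step 3: $\mathscr N_a\subset\mathscr F_a$.} Let $\Gamma_a$ be a countable dense subset of $\Gamma\cap(0,a)$. Write $\bar\rho_s=\rho_{\gamma_a(s)}$ and $\bar L_s(c)=L_{\gamma_a(s)}(c)$. These are well defined since $\eta_a(\infty)=\infty$ by admissibility. A change of variables in \eqref{good} shows that a.s., for all $c\in\Gamma_a$ and $s,t\ge0$,
\begin{align*}
\bar L_s(c)=\lim_{n\to\infty}n\int_0^s1_{\{c<H(\bar\rho_q)\le c+1/n\}}\d q,\qquad L_t(c)=\bar L_{\eta_a(t)}(c).
\end{align*}
Thus $\bar L_\cdot(c)$ is $\mathscr F_a$-measurable. It is continuous, being increasing with range $[0,\infty)$. For $r<c$ in $\Gamma_a$ we deduce that
\begin{align}\label{bar}
\{s:\bar L_s(r)\le x\}=[0,\eta_a(\tau_r(x))],\qquad X_{r,c}(x)=\sup\{\bar L_s(c):\bar L_s(r)\le x\}.
\end{align}
So $X_{r,c}(x)$ is $\mathscr F_a$-measurable. Lemma~\ref{leX}, with partition points in $\Gamma_a$, shows that $\Lambda((r,c]\times(0,u])$ is $\mathscr F_a$-measurable. These variables generate $\mathscr N_a$.

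\textit{Step 4: $\mathscr F_a\subset\mathscr N_a$.} By Theorem~\ref{thRK}, the right-continuous process $X_{r,c}(\cdot)$ is $\mathscr N_a$-measurable for $r\le c<a$. Let $r\in\Gamma_a$. By \eqref{dual}, every value of the measurable process $(L_{\tau_r(x)}(c):0<c<a)$ is $\mathscr N_a$-measurable. Hence so is its integral $\eta_a(\tau_r(x))$. The first identity in \eqref{bar} then shows that $\bar L_s(r)$ is $\mathscr N_a$-measurable. Now apply \eqref{inv} with $T=\gamma_a(s)$ and partition points in $\Gamma_a$. It follows that $\bar\rho_s((r,c])$ is $\mathscr N_a$-measurable for all $r<c$ in $\Gamma_a$.

By \eqref{occ}, $H(\bar\rho_s)<a$ for almost every $s$. Since $\bar\rho$ is right-continuous in total variation and has no atom at zero, $\bar\rho_s$ is carried by $(0,a)$ for every $s$. The masses $\bar\rho_s((r,c])$ therefore determine $\bar\rho_s$, which proves the inclusion.

Finally, if $a=b=\infty$, then $\bar\rho=\rho$ and $\xi_t=|\rho_t|-L_t(0)$. The approximation in Theorem~\ref{thT} shows that $L_t(0)$ is $\mathscr F_\infty$-measurable. Hence $\xi$ is $\mathscr N_\infty$-measurable.
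\end{proof}

The first part of the next corollary shows that the barrier has no effect on the law of the forest below it. For martingale representation in the excursion filtration of Brownian motion, see McGill \cite{McG86}.

\begin{corollary}\label{cor}
Let $(\psi,b)$ be admissible and $0<a\le b$.

{\rm(i)} The law of $(\rho_{\gamma_a(t)}:t\ge0)$ is the same for all admissible barriers $b\ge a$.

{\rm(ii)} If $a<b$, then $\bigcap_{c>a}\mathscr F_c=\mathscr F_a$.

{\rm(iii)} Every $Z\in L^2(\mathscr F_a)$ can be written as
\begin{align*}
Z=\E Z+\sqrt{2\beta}\int_0^a\int_0^\infty\phi(s,u)W(\d s,\d u)+\int_0^a\int_0^\infty\int_0^\infty\chi(s,z,u)\tilde M(\d s,\d z,\d u),
\end{align*}
with square integrable integrands that are predictable for $(\mathscr F_s)$.
\end{corollary}

\begin{proof}
For two barriers we may choose the same set $\Gamma_a$, since both sets $\Gamma$ have full measure in $(0,a)$. Step~4 then obtains the two processes by the same operations from two $\psi$-flows, which have the same law. This gives (i).

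The filtration $(\mathscr N_s)$ is the completed natural filtration of $\sqrt\beta W$ and $M$. It is right-continuous because these noises have independent increments. It has the representation property in (iii) by It\^o's chaos decomposition \cite{Ito56}. Theorem~\ref{thI} transfers both properties to $(\mathscr F_s)$.
\end{proof}

\end{document}
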